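\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sm}{\setminus}

\title{Graphs with no cycle with $k$ chords are $(\omega+O(1))$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that for every $k\ge 1$ there is a constant $c_k$ such that $\chi(G)\le\omega(G)+c_k$ whenever $G$ has no cycle with exactly $k$ chords. This settles a conjecture of Aboulker and Bousquet (2015) for all $k$, with a bound that is optimal up to the value of $c_k$.
\end{abstract}

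\section{Introduction}\label{sec:intro}

Write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. Following Gy\'arf\'as \cite{Gy}, a family of graphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$. Erd\H{o}s \cite{Er} showed that large chromatic number is compatible with large girth, so one cannot obtain a $\chi$-bounded family by excluding finitely many induced subgraphs that all contain cycles. Much of the area therefore concerns the exclusion of infinite families of such graphs; see the survey of Scott and Seymour \cite{SS}.

A \emph{chord} of a cycle or a path is an edge of the host graph between two of its non-consecutive vertices. Let $\C_k$ be the family of graphs in which no cycle has exactly $k$ chords. Trotignon and Vu\v{s}kovi\'c \cite{TV} described the structure of $\C_1$ and deduced that its members satisfy $\chi\le\max\{3,\omega\}$. Aboulker and Bousquet \cite{AB} obtained the bounds $\chi\le 6$ for $\C_2$ and $\chi\le\max\{96,\omega+1\}$ for $\C_3$, and conjectured that $\C_k$ is $\chi$-bounded for every $k$ (see also \cite[Conjecture 12.15]{SS}). The strongest earlier result that we know of is due to Lee, Letzter and Pokrovskiy \cite{LLP}. Building on work of Bousquet and Thomass\'e \cite{BT}, they proved the conjecture when $k\ge 10^{14}$, and when $k=\ell(\ell-2)$ for an integer $\ell\ge3$. This left open, for example, the case $k=4$. Our first result is the full conjecture.

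\begin{thm}\label{thm:bounded}
For every $k\ge1$ there is a function $f_k$ such that $\chi(G)\le f_k(\omega(G))$ for all $G\in\C_k$.
\end{thm}

The functions produced by \cite{LLP}, and by our proof of Theorem~\ref{thm:bounded}, come from an induction on the clique number and grow very fast. In contrast, for $k\le3$ the chromatic number exceeds the clique number by at most a constant. Our main result is that the same holds for every $k$.

\begin{thm}\label{thm:main}
For every $k\ge1$ there is a constant $c_k$ such that $\chi(G)\le\omega(G)+c_k$ for all $G\in\C_k$.
\end{thm}

Only the constant can be improved here. Indeed, if $k=t(t-3)/2$ for an integer $t$, then graphs in $\C_k$ contain no $K_t$, so their chromatic number is bounded; for every other $k$, the family $\C_k$ contains all complete graphs. Moreover, the constant has to depend on $k$, even when $\omega$ is large (see Section~\ref{sec:conc}).

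We sketch the proofs in Section~\ref{sec:overview} and fix notation in Section~\ref{sec:prelim}. Section~\ref{sec:kinks} finds paths with a single chord, and Section~\ref{sec:bounded} assembles them to prove Theorem~\ref{thm:bounded}. After a short lemma on triangular numbers in Section~\ref{sec:number}, we prove Theorem~\ref{thm:main} in Section~\ref{sec:additive}. The only outside results we use are classical theorems of Gauss, K\H{o}nig, Ore and Ramsey.

\section{Proof overview}\label{sec:overview}

The cycles in \cite{LLP} get most of their chords from large complete bipartite graphs, and $k$ has to be large so as to absorb the remaining chords. To prove Theorem~\ref{thm:bounded} we instead create chords one at a time. We show that, starting from any vertex of a connected graph with bounded clique number and large chromatic number, one can walk along a path with exactly one chord and still have an untouched region of large chromatic number ahead. The step can then be repeated, as in Gy\'arf\'as's path argument \cite{Gy}. It rests on a dichotomy for a set that is dominated by two other sets (Lemma~\ref{lem:two-covers}). We produce the dominating sets from distance levels, as in \cite{AB,LLP}, and we set aside part of a level for later use in the manner of the gradings of \cite{CSSS}.

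After $k$ steps we close the path into a cycle. The closing vertex may add many chords, but we can shrink the cycle so that it loses at most two chords at a time. One spare chord then corrects the parity.

By Theorem~\ref{thm:bounded}, any set of vertices with bounded clique number can be discarded at the cost of a bounded number of colours. So for Theorem~\ref{thm:main} only large cliques matter. Each of them lies in a \emph{cloud}, and most of a cloud induces the complement of a forest. A suitable cycle through three clouds can be enlarged to one with exactly $k$ chords, because every positive integer is a sum of three triangular numbers. (The idea of tuning the number of chords by a theorem of this type comes from \cite{LLP}, where Lagrange's theorem is used.) From the absence of such cycles we deduce that the clouds can be ordered so that each interacts with its predecessors through boundedly many vertices, and we colour them in this order. The order comes from a Gy\'arf\'as decomposition, a tool that we take from \cite{OPS}.

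\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a set $X$ of vertices in a graph $G$, we abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$, and we call $X$ connected if $G[X]$ is. Let $N(X)$ be the set of vertices with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Two disjoint sets are \emph{complete} (\emph{anti-complete}) to each other if all (none) of the edges between them are present. A set $A$ \emph{covers} $B$ if $A\cap B=\emptyset$ and $B\subseteq N(A)$.

Given a connected set $W$ and $r\in W$, the \emph{levels of $W$ from $r$} are the sets $L_0,L_1,\ldots$, where $L_i$ consists of the vertices at distance $i$ from $r$ in $G[W]$. Put $L_{\le i}=L_0\cup\dots\cup L_i$. For $i\ge2$, the level $L_{i-1}$ covers $L_i$, while $L_{\le i-2}$ is connected, covers $L_{i-1}$ and is anti-complete to $L_i$. Using one palette for the even levels and another for the odd levels gives the following standard fact.

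\begin{obs}\label{obs:levels}
Some level satisfies $\chi(L_i)\ge\chi(W)/2$. If $\chi(W)>2\chi(N[r])$, then $i\ge2$ for every such level.
\end{obs}

A \emph{kink} is a path with exactly one chord. In the next observation, (i) follows by joining $v$ to the second-to-last of its neighbours on $P$, and (ii) by joining $v$ to the first and the last of $k+2$ successive neighbours.

\begin{obs}\label{obs:fan}
Let $P$ be an induced path ending in $y$, and let $v\notin V(P)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $v$ has at least two neighbours on $P$, then $V(P)\cup\{v\}$ contains a kink from $v$ to $y$.
\item If $v$ has at least $k+2$ neighbours on $P$, then there is a cycle with exactly $k$ chords.
\end{enumerate}
\end{obs}

Finally, a path \emph{leads to} a set $Z$ if $Z$ is connected and disjoint from the path, and the last vertex of the path is the only one with a neighbour in $Z$.

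\section{Obtaining paths with one chord}\label{sec:kinks}

In this section $G$ is a graph and $\tau$ is a positive integer such that $\chi(N[v])\le\tau$ for all $v\in V(G)$. In particular, $\chi(N[X])\le\tau|X|$ for every set $X$. Our goal is to prove the following two lemmas.

\begin{lem}\label{lem:rooted}
Suppose that $A$ covers a connected set $W$ with $\chi(W)\ge8\tau^2$, and let $r\in W$. Then there is a kink from a vertex of $A$ to $r$ whose other vertices lie in $W$.
\end{lem}

\begin{lem}\label{lem:leading}
Let $m\ge\tau$, and suppose that $A$ covers a set $W$ with $\chi(W)\ge40\tau m$. Then there is a kink that starts in $A$, has its other vertices in $W$, and leads to a set $Z\subseteq W$ with $\chi(Z)\ge m$.
\end{lem}

\subsection{Sets with two covers}

Let $A$ and $A'$ be disjoint sets, each covering $B$. A \emph{link} is a path $fp_1\ldots p_sg$ with $f\in A$, $g\in A'$, $p_1,\ldots,p_s\in B$ and $s\le4$, which has exactly one chord other than (possibly) $fg$. Say that $B^*\subseteq B$ is \emph{spread} if no vertex of $A$ is adjacent to two vertices of $B^*$ that have a common neighbour in $B^*$.

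\begin{lem}\label{lem:two-covers}
If $\chi(B)>2\tau$, then there is a link or a connected spread set $B^*\subseteq B$ with $\chi(B^*)\ge\chi(B)/\tau$.
\end{lem}

\begin{proof}
Suppose that there is no link, and note that this assumption is symmetric in $A$ and $A'$. For $x\in B$ let $F(x)=N(x)\cap(A\cup A')$, and write $x\equiv z$ if $F(x)=F(z)$.

\begin{claim}\label{claim:close}
If $x$ and $z$ are at distance at most two in $G[B]$, then $x\equiv z$ or $F(x)\cap F(z)=\emptyset$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $f\in F(x)\cap F(z)$, say $f\in A$. First let $x$ and $z$ be adjacent. If $g\in A'$ is adjacent to $z$ but not to $x$, then $fxzg$ is a link. By symmetry, $x$ and $z$ have the same neighbours in $A'$. In particular they have a common neighbour in $A'$, so exchanging the roles of $A$ and $A'$ gives $x\equiv z$.

Now let $xyz$ be an induced path in $B$. If $F(y)$ meets $F(x)\cup F(z)$, then the adjacent case gives $f\in F(y)$, and then $x\equiv y\equiv z$. Otherwise we repeat the above argument with the path $fxyzg$.
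\end{proof}

Call a component of the subgraph induced by an equivalence class a \emph{piece}. A piece lies in the neighbourhood of a vertex, so it is $\tau$-colourable. Every $w\in B$ outside a piece is complete or anti-complete to it. Indeed, otherwise the piece has an edge $xz$ such that $w$ is adjacent to $z$ but not to $x$. Then $w\not\equiv z$, so $F(w)$ is disjoint from $F(x)=F(z)$, and $fxzwg$ is a link for any $f\in F(x)\cap A$ and $g\in F(w)\cap A'$.

Let $B'$ contain one vertex from each piece. A product colouring shows that $\chi(B')\ge\chi(B)/\tau>2$. Take a minimal set $B^*\subseteq B'$ with $\chi(B^*)=\chi(B')$, and from now on consider neighbours in $B^*$ only. Adjacent vertices are inequivalent. By minimality, $G[B^*]$ is connected with minimum degree at least two, and if $x$ and $z$ are distinct and non-adjacent, then $z$ has a neighbour that is not adjacent to $x$. Call a vertex \emph{pure} if all its neighbours are equivalent to each other.

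\begin{claim}\label{claim:pure}
If distinct vertices $x,z\in B^*$ are equivalent and have a common neighbour, then $z$ is pure.
\end{claim}

\begin{proof}[Proof of the claim]
Let $y$ be a common neighbour of $x$ and $z$, and let $w$ be a neighbour of $z$ that is not adjacent to $x$. Neighbours of both kinds exist, so it is enough to show that $y\equiv w$. If not, then $F(y)$, $F(z)$ and $F(w)$ are pairwise disjoint by Claim~\ref{claim:close}. Pick $g\in F(w)\cap A'$. If $yw$ is an edge, then $fyzwg$ is a link for $f\in F(y)\cap A$, with chord $yw$. If it is not, then $fxyzwg$ is a link for $f\in F(z)\cap A$, with chord $fz$.
\end{proof}

Suppose that some vertex is pure. Each of its neighbours is equivalent to another of its neighbours, and so is pure by Claim~\ref{claim:pure}. By connectivity all vertices are pure. But then every walk in $B^*$ alternates between two distinct equivalence classes, so $G[B^*]$ is bipartite, a contradiction. Hence no vertex is pure, and the two claims show that $B^*$ is spread.
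\end{proof}

\subsection{Extending to a kink}

Each outcome of Lemma~\ref{lem:two-covers} yields a kink, whose far end we are free to steer.

\begin{lem}\label{lem:from-link}
Let $P=fp_1\ldots p_sg$ be a link. Let $T$ be an induced path from $g$ to $y$ such that $V(T)\sm\{g\}$ is disjoint from $P$ and anti-complete to $\{p_1,\ldots,p_s\}$. Then $V(P)\cup V(T)$ contains a kink from $f$ to $y$.
\end{lem}

\begin{proof}
If $f$ has no neighbour in $T$, then $P$ followed by $T$ is a kink. Otherwise, take a shortest path from $p_1$ to $g$ within $V(P)\sm\{f\}$ and continue along $T$. This is an induced path with at least two neighbours of $f$, so Observation~\ref{obs:fan}(i) applies.
\end{proof}

\begin{lem}\label{lem:from-cycle}
Let $B^*$ be spread, let $H$ be an induced cycle in $B^*$, and let $w\in B^*\sm V(H)$ have a neighbour in $H$. Then there is $f\in A$ with the following property. If $T$ is an induced path from $w$ to $y$ that avoids $A\cup V(H)$, and $w$ is its only vertex with a neighbour in $H$, then $V(H)\cup V(T)\cup\{f\}$ contains a kink from $f$ to $y$.
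\end{lem}

\begin{proof}
If $w$ has a unique neighbour in $H$, call it $u$ and put $H'=H$. Otherwise put $u=w$, and let $H'$ be the induced cycle formed by $w$ and a shortest subpath of $H$ between two neighbours of $w$. Let $h$ and $h'$ be the neighbours of $u$ in $H'$, and let $f\in A$ be adjacent to $h$. Since $B^*$ is spread, $f$ is not adjacent to $h'$.

Given $T$, let $T'$ be the path from $u$ to $y$ with vertex set $V(T)\cup\{u\}$. The path $H'-h'$ followed by $T'$ is induced, and we are done by Observation~\ref{obs:fan}(i) if $f$ has two neighbours on it. Otherwise $h$ is the only neighbour of $f$ in $V(H')\cup V(T')$. Go from $f$ to $h$, around $H'$ through $h'$ to $u$, and then along $T'$. The only chord of this path is $hu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
Take the levels of $W$ from $r$, and choose $i\ge2$ with $\chi(L_i)\ge4\tau^2$. Apply Lemma~\ref{lem:two-covers} with $B=L_i$ and $A'=L_{i-1}$. If there is a link, ending in $g$, then we apply Lemma~\ref{lem:from-link} with a shortest path from $g$ to $r$ in $W$.

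Otherwise there is a connected spread set $B^*\subseteq L_i$ with $\chi(B^*)\ge4\tau$. Let $g\in L_{i-1}$ have a neighbour in $B^*$. As $\chi(B^*\sm N(g))\ge3$, there is an induced cycle $H$ in $B^*\sm N(g)$. Take a shortest path in $B^*\cup\{g\}$ from $g$ to a vertex $w$ that has a neighbour in $H$. This path avoids $H$, and $w\ne g$. Reversing it and continuing along a shortest path from $g$ to $r$ in $W$ gives a path $T$ to which Lemma~\ref{lem:from-cycle} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leading}]
We may assume that $W$ is connected. Take its levels from any vertex, and choose $i\ge2$ with $\chi(L_i)\ge20\tau m$. Let $A_0\subseteq L_{i-1}$ be minimal such that $B_0=N(A_0)\cap L_i$ satisfies $\chi(B_0)\ge m+6\tau$. By minimality, $\chi(B_0)\le m+7\tau\le8m$. Put
\[
B=L_i\sm B_0,\qquad A'=L_{i-1}\sm A_0,\qquad R=L_{\le i-2}\cup A_0 .
\]
Then $\chi(B)\ge12\tau m$ and $A'$ covers $B$. The set $R$ is connected, covers $A'\cup B_0$, and is anti-complete to $B$. Apply Lemma~\ref{lem:two-covers}.

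Suppose first that there is a link $P$, from $f$ to $g$. It has at most six vertices, so $B_0\sm N[V(P)]$ has a component $Z$ with $\chi(Z)\ge m$. Let $T$ be a shortest path in $R\cup\{g\}$ from $g$ to a vertex with a neighbour in $Z$. The kink given by Lemma~\ref{lem:from-link} leads to $Z$.

Suppose now that there is a connected spread set $B^*\subseteq B$ with $\chi(B^*)\ge12m$. Let $H$ be a shortest cycle in $B^*$, of length $\ell$. We claim that $\chi(N[V(H)]\cap B^*)\le6\tau$. This is clear if $\ell\le6$. If $\ell\ge7$, then the vertices of $B^*\sm V(H)$ with a neighbour in $H$ form an independent set, since an edge between two of them would lie in a cycle of length at most $\lfloor\ell/2\rfloor+3<\ell$. So in this case four colours suffice.

It follows that $B^*\sm N[V(H)]$ has a component $Z_0$ with $\chi(Z_0)\ge6m$. Since $B^*$ is connected, some $w\in B^*\sm V(H)$ has neighbours in both $H$ and $Z_0$. Let $f$ be given by Lemma~\ref{lem:from-cycle} for $H$ and $w$, and let $Z$ be a component of $Z_0\sm N(f)$ with $\chi(Z)\ge m$. Let $T$ be a shortest path in $Z_0\cup\{w\}$ from $w$ to a vertex with a neighbour in $Z$. Then $T$ avoids $Z$, and the kink given by Lemma~\ref{lem:from-cycle} leads to $Z$.
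\end{proof}

We shall use Lemma~\ref{lem:leading} in the following form, which can be iterated.

\begin{cor}\label{cor:step}
Let $m\ge\tau$, let $C$ be a connected set with $\chi(C)\ge80\tau m$, and let $x\notin C$ have a neighbour in $C$. Then there is a kink in $C\cup\{x\}$ that starts at $x$ and leads to a set $Z\subseteq C$ with $\chi(Z)\ge m$.
\end{cor}

\begin{proof}
Take the levels of $C\cup\{x\}$ from $x$, and choose $i\ge2$ with $\chi(L_i)\ge40\tau m$. Apply Lemma~\ref{lem:leading} with $A=L_{i-1}$ and $W=L_i$. Precede the resulting kink by a shortest path in $C\cup\{x\}$ from $x$ to its first vertex.
\end{proof}

\section{Proof of $\chi$-boundedness}\label{sec:bounded}

The \emph{span} of a chord of a path is the subpath between its ends. To \emph{shortcut} a chord is to replace its span by the chord.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We show that if $\chi(N[v])\le\tau$ for all $v\in V(G)$ and $\chi(G)\ge16\tau^2(80\tau)^k$, then $G$ has a cycle with exactly $k$ chords. The theorem then follows by induction on the clique number, because $\omega(N(v))<\omega(G)$ for every $v$.

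We may assume that $G$ is connected. Take its levels from any vertex. For some $i\ge2$, the level $L_i$ has a component $C_0$ with $\chi(C_0)\ge8\tau^2(80\tau)^k$. Let $x_0\in L_{i-1}$ have a neighbour in $C_0$. For $j=1,\ldots,k$, Corollary~\ref{cor:step} gives a kink $P_j$ in $C_{j-1}\cup\{x_{j-1}\}$, from $x_{j-1}$ to a vertex $x_j$, which leads to a set $C_j\subseteq C_{j-1}$ with $\chi(C_j)\ge8\tau^2(80\tau)^{k-j}$. The concatenation $P$ of $P_1,\ldots,P_k$ leads to $C_k$. It has exactly $k$ chords, and their spans are pairwise edge-disjoint.

By Lemma~\ref{lem:rooted}, there is a kink $Q$ from some $f\in L_{i-1}$ to $x_k$ whose interior lies in $C_k$. As $f$ has a neighbour in $C_k$, we have $f\ne x_0$. Let $Q'$ be the induced path obtained from $Q$ by shortcutting its chord. Let $U$ be an induced path from $x_0$ to $f$ with interior in $L_{\le i-2}$, and let $S$ be the path that follows $P$ backwards from $x_k$ to $x_0$ and then follows $U-f$. The chords of $S$ are those of $P$, and $V(S)\sm\{x_k\}$ is anti-complete to the interior of $Q$.

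Call a path $S'=s_0\ldots s_n$ in $V(S)$ \emph{admissible} if $n\ge1$, $s_0=x_k$, $s_n$ is adjacent to $f$, and the spans of its chords are pairwise edge-disjoint. Let $c(S')$ be the number of chords of $S'$ plus the number of neighbours of $f$ in the interior of $S'$. Together with the edge $s_nf$, the paths $Q'$ and $S'$ form a cycle with exactly $c(S')$ chords. Using $Q$ instead of $Q'$ gives a cycle with exactly $c(S')+1$ chords. So it suffices to find an admissible path with $c(S')\in\{k-1,k\}$.

The path $S$ is admissible and $c(S)\ge k$. Let $S'=s_0\ldots s_n$ be a shortest admissible path with $c(S')\ge k-1$, and suppose that $c(S')\ge k+1$. Let $s_j$ be the last neighbour of $f$ in the interior of $S'$, with $j=0$ if there is none. If $S'$ has a chord $s_as_b$ with $j\le a<b$, then shortcutting it decreases $c$ by exactly one. If there is no such chord, then $j\ge1$ because $c(S')>0$, and we pass to $s_0\ldots s_j$. This removes $s_j$ from the count, as well as at most one chord, since the span of every lost chord contains the edge $s_js_{j+1}$. In both cases we obtain a shorter admissible path with $c\ge k-1$, a contradiction.
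\end{proof}

\section{A number theory lemma}\label{sec:number}

Let $\Delta(a)=a(a+1)/2$. Gauss \cite{Ga} proved that every non-negative integer equals $\Delta(a_1)+\Delta(a_2)+\Delta(a_3)$ for some integers $a_1,a_2,a_3\ge0$. We need a slight refinement.

\begin{lem}\label{lem:gauss}
Let $n\ge1$ and $\sigma_1,\sigma_2,\sigma_3\ge0$ be integers with $\sigma_1+\sigma_2+\sigma_3\le2$. Then there are integers $a_i\ge\sigma_i$ such that $\sum_{i=1}^3\big(\Delta(a_i)-\Delta(\sigma_i)\big)=n$.
\end{lem}

\begin{proof}
Assume that $\sigma_1\ge\sigma_2\ge\sigma_3$, put $N=n+\sum_i\Delta(\sigma_i)$, and write $N=\sum_i\Delta(a_i)$ with $a_1\ge a_2\ge a_3\ge0$. Then $a_1\ge1$, and if $\sigma_1=2$ then $N\ge4$ forces $a_1\ge2$. So we are done unless $(\sigma_1,\sigma_2,\sigma_3)=(1,1,0)$ and $a_2=0$. In that case $N=\Delta(a_1)$ with $a_1\ge2$, and one of the identities
\begin{align*}
\Delta(3j)&=\Delta(2j)+\Delta(2j)+\Delta(j-1),\\
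\Delta(3j+1)&=\Delta(2j+1)+\Delta(2j)+\Delta(j),\\
\Delta(3j+2)&=\Delta(2j+1)+\Delta(2j+1)+\Delta(j+1)
\end{align*}
gives a representation of $N$ whose first two terms are positive.
\end{proof}

\section{The additive bound}\label{sec:additive}

We now prove Theorem~\ref{thm:main}. Fix $k\ge1$ and a connected graph $G\in\C_k$. Let $t\ge4$ be the least integer with $t(t-3)/2\ge k$, and put
\[
d=t(t-3)/2-k,\qquad\text{so that}\quad 0\le d\le t-3 .
\]

\begin{obs}\label{obs:nonedges}
No set of $t$ vertices of $G$ spans exactly $d$ non-edges.
\end{obs}

\begin{proof}
In the subgraph induced by such a set, any two non-adjacent vertices have degree sum at least $2(t-1)-(d+1)\ge t$. By Ore's theorem \cite{Ore} the subgraph has a Hamilton cycle, and this cycle has $\binom t2-d-t=k$ chords.
\end{proof}

If $d=0$ then $\omega(G)<t$, and we are done by Theorem~\ref{thm:bounded}. So assume that $d\ge1$. Let $L$ be an integer that is sufficiently large in terms of $k$. Throughout this section, $O(1)$ stands for a quantity bounded by a function of $k$ that does not depend on the choice of $L$.

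\subsection{Clouds}

For a clique $K$ with $|K|\ge2t$, let $D(K)$ be the set of vertices with at least $t$ neighbours in $K$; thus $K\subseteq D(K)$. By Observation~\ref{obs:nonedges}, every vertex of $D(K)$ is adjacent to all but at most $t$ vertices of $K$. It follows that
\begin{equation}\label{eq:subclique}
D(K')=D(K)\quad\text{whenever } K'\subseteq K \text{ and } |K'|\ge2t .
\end{equation}
A \emph{cloud} is a set of the form $D(K)$ with $|K|\ge L$. The \emph{core} $D^\circ$ of a cloud $D$ is the union of the vertex sets of those components of the complement of $G[D]$ that are trees. Note that $D^\circ$ is complete to $D\sm D^\circ$.

\begin{lem}\label{lem:cloud}
Let $D$ be a cloud.
\begin{enumerate}[label=\rm(\roman*)]
\item If $S\subseteq D$ is a clique of size $2t$, then $D(S)=D$.
\item Every induced path has at most $k+1$ vertices in $D$.
\item Every component of the complement of $G[D^\circ]$ has at most $d$ vertices, and $\omega(D\sm D^\circ)=O(1)$.
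\end{enumerate}
\end{lem}

\begin{proof}
Let $D=D(K)$ with $|K|\ge L$. Any $s$ vertices of $D$ have at least $L-st$ common neighbours in $K$. For (i), let $S'$ consist of $2t$ common neighbours of $S$ in $K$. Then \eqref{eq:subclique} gives $D(S)=D(S\cup S')=D(S')=D$. For (ii), an induced path contains at most two vertices of $K$, so any $k+2$ of its vertices in $D$ would have a common neighbour off the path. This contradicts Observation~\ref{obs:fan}(ii).

For (iii), let $H$ be the complement of $G[D]$. No set of at most $t$ vertices spans exactly $d$ edges of $H$, since adding common neighbours from $K$ would contradict Observation~\ref{obs:nonedges}. In particular,
\begin{equation}\label{eq:connected}
\text{no connected induced subgraph of $H$ has exactly $d$ edges.}
\end{equation}
So the tree components of $H$ have at most $d$ vertices.

Next, fewer than $t$ components of $H$ contain a cycle. Otherwise, choose induced cycles $C_1,\ldots,C_t$ in different components, and let $j\ge0$ be maximal such that $\rho=d-|C_1|-\dots-|C_j|\ge0$. Then $j\le t-3$ and $\rho<|C_{j+1}|$. If $\rho\le|C_{j+1}|-2$, add to $C_1,\ldots,C_j$ a subpath of $C_{j+1}$ with $\rho$ edges. If not, add a subpath of $C_{j+1}$ with $\rho-1$ edges and one edge of $C_{j+2}$. We obtain at most $d+2\le t$ vertices spanning exactly $d$ edges of $H$, a contradiction.

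It remains to show that each component of $H$ has independence number $O(1)$. We work in $H$ for the rest of the proof. Let $M_0,M_1,\ldots$ be the levels of a component from any vertex. By \eqref{eq:connected} there are at most $d$ of them. Let $I\subseteq M_{i+1}$ be independent, and let $S\subseteq M_i$ be a minimal set covering $I$. By \eqref{eq:connected} there is no induced star with $d$ edges, so $|S|\ge|I|/d$. By minimality, each vertex of $S$ has a private neighbour in $I$, that is, one with no other neighbour in $S$.

Suppose that a component of $H[S]$ has more than $d$ vertices, and hence, by \eqref{eq:connected}, more than $d$ edges. Grow a connected subset of it one vertex at a time, and let $X$ be the last set that spans at most $d$ edges, say $e$ edges. Then $d-e<|X|$. Adding to $X$ a private neighbour of each of $d-e$ of its vertices contradicts \eqref{eq:connected}. So the components of $H[S]$ have at most $d$ vertices, and $M_i$ contains an independent set of size at least $|I|/d^2$. By induction, $M_i$ has independence number at most $d^{2i}$, as required.
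\end{proof}

We record some consequences for a cloud $D$, which will be used freely. The graph $G[D^\circ]$ is the complement of a forest. So $D^\circ$ is the union of two cliques, and $\chi(D^\circ)=\omega(D^\circ)$ by K\H{o}nig's theorem. By (iii), we have $|D^\circ|\ge L-O(1)$; each vertex of $D^\circ$ has fewer than $t$ non-neighbours in $D$; and each vertex of $D$ has fewer than $t$ non-neighbours in $D^\circ$. By (i), a vertex outside $D$ has fewer than $4t$ neighbours in $D^\circ$. Also by (i), another cloud $D'$ shares no clique of size $2t$ with $D$, so $|D^\circ\cap D'|<4t$.

\subsection{Cycles through clouds}

Say that $u\in D^\circ$ is \emph{typical} for a set $X$ if $u\notin X$ and $N(u)\cap X=D\cap X$.

\begin{lem}\label{lem:typical}
Let $D$ be a cloud, and let $X$ consist of the vertices of an induced path and at most $2k+1$ further vertices. Then all but $O(1)$ vertices of $D^\circ$ are typical for $X$.
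\end{lem}

\begin{proof}
A single vertex of $X$ rules out $O(1)$ vertices of $D^\circ$. So, by Lemma~\ref{lem:cloud}(ii), it suffices to prove the following: if $P$ is an induced path disjoint from $D$, and $Y\subseteq D^\circ$ is a clique each of whose vertices has a neighbour on $P$, then $|Y|=O(1)$.

Write $k=\Delta(j)+\rho$ with $0\le\rho\le j$. Each vertex of $Y$ has at most $k+1$ neighbours on $P$, and each vertex of $P$ has fewer than $4t$ neighbours in $Y$. So if $Y$ is large, it has a subset $Y'$ of size $j+2$ in which no two vertices have a common neighbour on $P$. Let $v_1,\ldots,v_n$ be the vertices of $P$ with a neighbour in $Y'$, in order along $P$, and let $y_i\in Y'$ be the neighbour of $v_i$. The sequence $y_1,\ldots,y_n$ takes $j+2>\rho+1$ values, so $y_i\ne y_{i+\rho+1}$ for some $i$. The subpath of $P$ from $v_i$ to $v_{i+\rho+1}$, together with a Hamilton path of $Y'$ from $y_{i+\rho+1}$ to $y_i$, forms a cycle with $\binom{j+2}2-(j+1)+\rho=k$ chords. This is a contradiction.
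\end{proof}

\begin{lem}\label{lem:matching}
There are no two disjoint cliques of size $2k+5$ such that the edges between them form a perfect matching.
\end{lem}

\begin{proof}
Suppose that there are. Choose $j\ge2$ with $(j-1)(j-2)\le k<j(j-1)$. For $j'\in\{j,j+1\}$ and $2\le s\le j$, we can select $j$ vertices from one clique and $j'$ from the other so that they span exactly $s$ matching edges. These vertices lie on a cycle with $j(j-3)/2+j'(j'-3)/2+s$ chords. As $s$ varies, this number takes all values in $[j^2-3j+2,\,j^2-2j]$ when $j'=j$, and all values in $[j^2-2j+1,\,j^2-j-1]$ when $j'=j+1$. One of these values is $k$.
\end{proof}

The next lemma describes the configuration that will give the final contradiction.

\begin{lem}\label{lem:three}
Let $C$ be a cycle all of whose chords are incident with one vertex. Let $D_1,D_2,D_3$ be distinct clouds, and let $e_1,e_2,e_3$ be distinct edges of $C$ such that both ends of $e_i$ lie in $D_i$. Then $\sum_{i=1}^3|D_i\cap V(C)|\ge9$.
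\end{lem}

\begin{proof}
Put $\sigma_i=|D_i\cap V(C)|-2\ge0$, and suppose that $\sigma_1+\sigma_2+\sigma_3\le2$. Let $c$ be the number of chords of $C$. By Observation~\ref{obs:fan}(ii), $c<k$. Using Lemma~\ref{lem:typical}, choose in turn cliques $K_i\subseteq D_i^\circ$ of size $k$, where $K_i$ avoids the other two clouds and its vertices are typical for $V(C)\cup\bigcup_{j<i}K_j$. These cliques are pairwise anti-complete, and each vertex of $K_i$ has exactly $\sigma_i+2$ neighbours in $C$, including the ends of $e_i$.

For $0\le j_1,j_2,j_3\le k$, insert $j_i$ vertices of $K_i$ into $C$ between the ends of $e_i$. The number of chords of a cycle is the number of edges spanned by its vertices minus its length. So the new cycle has
\[
c+\sum_{i=1}^3\left(\binom{j_i}2+(\sigma_i+1)j_i\right)=c+\sum_{i=1}^3\big(\Delta(j_i+\sigma_i)-\Delta(\sigma_i)\big)
\]
chords. By Lemma~\ref{lem:gauss}, this expression equals $k$ for some $j_1,j_2,j_3\ge0$, and these necessarily satisfy $j_i\le k$. This is a contradiction.
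\end{proof}

\subsection{Ordering the clouds}

We construct a Gy\'arf\'as decomposition of $G$ (see \cite{OPS}), which partitions $V(G)$ into \emph{bags} that are arranged in a rooted tree. The root bag is $\{r\}$, for an arbitrary vertex $r$. Give each component of $G-r$ the \emph{hook} $r$. Whenever a connected set $C$ has been given a hook $h$, create the bag $B=N(h)\cap C$ as a child of the bag containing $h$, and call $h$ the hook of $B$. Then give each component of $C\sm B$ a hook in $B$ that has a neighbour in it, and continue. The following properties are immediate.
\begin{enumerate}[label=\rm(D\arabic*)]
\item\label{D1} If two distinct bags are joined by an edge, then one is an ancestor of the other.
\item\label{D2} Let $\{r\}=B_0,B_1,\ldots,B_m$ be a path of bags starting at the root, and let $h_i\in B_{i-1}$ be the hook of $B_i$. Then $h_i$ is complete to $B_i$ and anti-complete to $B_j$ for $j>i$. In particular, $h_1\ldots h_m$ is an induced path.
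\end{enumerate}
We call $h_1\ldots h_m$ the \emph{hook path} of $B_m$, and $m$ the \emph{depth} of $B_m$.

\begin{lem}\label{lem:home}
For every cloud $D$ there is a bag $B(D)$ that contains all but $O(1)$ vertices of $D^\circ$, and whose hook is the only vertex of its hook path in $D$.
\end{lem}

\begin{proof}
Every subset of $D^\circ$ of size more than $d$ meets two components of the complement of $G[D^\circ]$, and so is connected. Start with the component $C_1$ of $G-r$ that contains $D^\circ\sm\{r\}$, and with $h_1=r$. Suppose that we have reached a set $C_m$ with hook $h_m$, and that $h_1,\ldots,h_m\notin D$. By Lemma~\ref{lem:typical}, the set $D^\circ\sm N[\{h_1,\ldots,h_m\}]$ contains all but $O(1)$ vertices of $D^\circ$. It is therefore connected, so it lies in one component $C_{m+1}$ of $C_m\sm N(h_m)$, and we move to this component. The sets $C_m$ shrink, so eventually $h_m\in D$. At that point $B(D)=N(h_m)\cap C_m$ is as required.
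\end{proof}

Put $Q(D)=D^\circ\cap B(D)$. Order the clouds so that the depth of $B(D)$ is non-decreasing, and let $U(D)$ be the union of the sets $Q(D')$ over all clouds $D'$ that precede $D$.

\begin{lem}\label{lem:order}
For every cloud $D$, the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item $|U(D)\cap D|=O(1)$.
\item Only $O(1)$ vertices of $Q(D)$ have a neighbour in $U(D)\sm D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_0,\ldots,B_m=B(D)$ be the path of bags from the root, and let $h_1\ldots h_m$ be its hook path. Consider a vertex $x\in U(D)$ with a neighbour in $Q(D)$; every vertex of $U(D)\cap D$ is of this kind. Fix a cloud $D_x$ preceding $D$ with $x\in Q(D_x)$. By \ref{D1} and the choice of the order, $B(D_x)=B_{a(x)}$ for some $1\le a(x)\le m$. Thus $x\in B_{a(x)}$, and $h_{a(x)}$ is the first of $h_1,\ldots,h_m$ that lies in $D_x$.

Suppose that one of the two sets in the statement is sufficiently large in terms of $k$. We shall find such vertices $x_1,x_2$ and an induced path $R$ between them, with interior in $Q(D)$, so that either $a(x_1)=a(x_2)=m$ or $a(x_1),a(x_2)<m$. We write $D_i$ for $D_{x_i}$.

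\medskip\noindent\textbf{If (i) fails.}
By Ramsey's theorem, there is a large set $X\subseteq U(D)\cap D$ that is a clique or an independent set, and such that $a(x)=m$ for all or for none of its vertices. For $x\in X$, the cloud $D_x$ contains fewer than $2t$ vertices of $X$. Indeed, if $X$ is a clique this follows from $D_x\ne D$, and otherwise it holds because $x\in D_x^\circ$ has fewer than $t$ non-neighbours in $D_x$. Hence there are $x_1,x_2\in X$ with $x_1\notin D_2$ and $x_2\notin D_1$. If they are adjacent, let $R=x_1x_2$. Otherwise let $R=x_1yx_2$, where $y$ is a common neighbour in $Q(D)\sm(D_1\cup D_2)$.

\medskip\noindent\textbf{If (ii) fails.}
Vertices outside $D$ have fewer than $4t$ neighbours in $Q(D)$. So there are many pairs $(x_i,y_i)$ with $x_i\in U(D)\sm D$ and $y_i\in Q(D)$, such that $x_i$ is adjacent to $y_j$ exactly when $i=j$. Passing to a subfamily, we may assume that the $y_i$ form a clique, and that $a(x_i)=m$ for all $i$ or for no $i$. By Ramsey's theorem and Lemma~\ref{lem:matching}, we may also assume that the $x_i$ form an independent set. For $j\ne i$, both $x_j$ and $y_j$ are non-neighbours of $x_i$, so fewer than $t$ of these vertices lie in $D_{x_i}$. Hence, after relabelling, $x_1,y_1\notin D_2$ and $x_2,y_2\notin D_1$. Let $R=x_1y_1y_2x_2$.

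\medskip
In both situations the clouds $D,D_1,D_2$ are distinct. For $i\in\{1,2\}$, put $w_i=y_i$ if we are in the second situation and $y_i\in D_i$, and put $w_i=x_i$ otherwise. Let $R'$ be the subpath of $R$ from $w_1$ to $w_2$. Then $w_i$ is the only vertex of $R'$ in $D_i$. The vertices of $R$ in $D$ form a subpath of $R'$, which has two or three vertices in the first situation and two in the second. We now construct a cycle that contradicts Lemma~\ref{lem:three}.

\medskip\noindent\textbf{Case 1:} $a(x_1)=a(x_2)=m$.

The hook $h_m$ lies in all three clouds and is complete to $V(R)\subseteq B_m$. Together with $R'$, it forms a cycle whose chords are all incident with $h_m$. This cycle has two vertices in $D_1$, two in $D_2$ and at most four in $D$. The edges $h_mw_1$ and $h_mw_2$, and an edge of $R'$ inside $D$, give the contradiction.

\medskip\noindent\textbf{Case 2:} $a(x_1),a(x_2)<m$.

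By symmetry, assume that $a(x_1)\le a(x_2)$. Put $b=a(x_2)$, let $a\le b$ be maximal with $h_a\in D_1$, and let $S=h_a\ldots h_b$. Since $b<m$, the path $S$ avoids $D$ and is anti-complete to $Q(D)$. Every vertex of $R$ has a neighbour in $Q(D)$, so $S$ avoids $R$. By \ref{D2}, the only neighbour of $x_2$ in $S$ is $h_b$.

Let $P$ be the path that follows $S$ from $h_a$ to $h_b$, and then follows $R$ from $x_2$ to $w_1$. By the previous paragraph, $P-w_1$ is induced. The vertices of $P$ in $D_1$ are exactly $h_a$ and $w_1$. Those in $D_2$ are $h_b$, $x_2$ and, in the second situation, possibly $y_2$. Therefore
\[
|D_2\cap V(P)|+|D\cap V(P)|\le5 .
\]
By Lemma~\ref{lem:typical}, some $u\in D_1^\circ\sm(D\cup D_2)$ is typical for $V(P)$. Its neighbours on $P$ are the two ends $h_a$ and $w_1$. So $P$ and $u$ form a cycle whose chords are all incident with $w_1$, and which has three vertices in $D_1$. The edges $uw_1$ and $h_bx_2$, and an edge of $R'$ inside $D$, again contradict Lemma~\ref{lem:three}.
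\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each cloud $D$, let $Q'(D)$ be obtained from $Q(D)$ by deleting the vertices that lie in $U(D)$ or have a neighbour in $U(D)\sm D$. The sets $Q'(D)$ are pairwise disjoint. By Lemmas~\ref{lem:home} and~\ref{lem:order}, we have $|D^\circ\sm Q'(D)|=O(1)$, and there is $M=O(1)$ such that $|U(D)\cap D|\le M$ for every cloud $D$.

Colour the sets $Q'(D)$ in order, from a palette of $\omega(G)+M$ colours. When we reach $D$, every coloured vertex with a neighbour in $Q'(D)$ belongs to $U(D)\cap D$. So at least $\omega(G)$ colours appear on none of these vertices. They suffice, because $\chi(Q'(D))\le\chi(D^\circ)\le\omega(G)$.

Let $Z$ be the set of uncoloured vertices. If $K$ is a clique of size $L$, then by Lemma~\ref{lem:cloud}(iii) all but $O(1)$ of its vertices lie in the core of $D(K)$, and hence all but $O(1)$ lie in $Q'(D(K))$. As $L$ is large, $K\not\subseteq Z$. Thus $\omega(Z)<L$, and Theorem~\ref{thm:bounded} bounds $\chi(Z)$ by a function of $k$. Colouring $Z$ with new colours completes the proof.
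\end{proof}

\section{Conclusion}\label{sec:conc}

We have proved that $\chi\le\omega+c_k$ throughout $\C_k$, for every $k\ge1$. The constant must grow with $k$. To see this, define $t$ and $d$ as in Section~\ref{sec:additive}, suppose that $d\ge1$, and put $q=\lfloor(d-1)/5\rfloor$. Let $G$ be the complement of the disjoint union of $q$ five-cycles and $n$ isolated vertices. A cycle in $G$ of length less than $t$ has fewer than $k$ chords, and any other cycle has at least $k+d-5q>k$ chords. So $G\in\C_k$, while $\omega(G)=n+2q$ and $\chi(G)=n+3q$. Since $d=t-3$ for infinitely many $k$, the constant $c_k$ must be at least $(1-o(1))\sqrt{2k}/5$ for these $k$, even for graphs with large clique number. The constant given by our proof is far larger.

\begin{qn}
Does every $G\in\C_k$ satisfy $\chi(G)\le\omega(G)+O(\sqrt k)$?
\end{qn}

A \emph{$k$-fan} consists of an induced path and one further vertex with at least $k$ neighbours on it. By Observation~\ref{obs:fan}(ii), the following conjecture would strengthen Theorem~\ref{thm:bounded}.

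\begin{conj}[Davies \cite{Da}]
For every $k\ge1$, the family of graphs with no induced $k$-fan is $\chi$-bounded.
\end{conj}

Our argument does not settle it, because the chords supplied by Corollary~\ref{cor:step} need not share a vertex.

\end{document}
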